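\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Rat}{Rat}

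\title[Uniform spectral convergence with arbitrary coefficients]{Random operators with arbitrary coefficients, local algebraic relations, and uniform spectral convergence along sofic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann proved that the integrated density of states of a random operator over a sofic group is a uniform limit of eigenvalue counting functions, provided that the operator takes finitely many rational values. We treat arbitrary stationary processes and arbitrary bounded coefficients. Suppose that the sofic group is built from amenable groups by extensions, increasing unions, amalgamated products and HNN extensions. Then uniform convergence holds for all operators with coefficients in a given algebra if and only if the model reproduces the probabilities of the polynomial relations among the coefficients. The same criterion holds for every sofic group with a quotient built in this way, if the coefficients take finitely many values along the orbits of the kernel. In particular, the rationality assumption can be dropped for every sofic group.
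\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background of results}
The integrated density of states (IDS) of a random Schr\"odinger operator records how many states per site lie below a given energy. It is defined by a trace, and one would like to recover it by counting eigenvalues of finite matrices. Weak convergence of the counting measures is a matter of moments. Uniform convergence in the energy is harder, because each jump of the IDS has to be matched by an exact eigenvalue of the right multiplicity.

For operators with constant coefficients this is the approximation problem of L\"uck \cite{Luc94}. It was solved by Elek for amenable groups \cite{Ele06}. For sofic groups it was solved by Thom for algebraic coefficients \cite{Tho08} and by Jaikin-Zapirain for complex coefficients \cite{Jai19}. Ab\'ert, Thom and Vir\'ag treated integer matrices along Benjamini--Schramm convergent graph sequences \cite{ATV}.

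For random operators in amenable geometries, uniform convergence along F{\o}lner sets needs no arithmetic assumption, see Lenz and Veseli\'c \cite{LV09}. The reason is that eigenspaces are spanned by finitely supported functions; see also \cite{Vep26}. This already fails for free groups. Over sofic groups, Schumacher and Schwarzenberger obtained weak convergence for independent coefficients \cite{SS15}. The work closest to ours is that of Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann \cite{DPS26}. They allow any ergodic process with a model that converges locally and empirically in the sense of Austin \cite{Aus16}. Their Theorem~C gives uniform convergence for operators taking finitely many rational values, and they leave real and complex coefficients open.

Once the coefficients take a continuum of values, the integrality arguments behind these sofic results are not available, and the statement itself can fail. For instance, the constant potentials $1/n$ form a model of the zero potential, but they miss its jump at energy $0$. The defect here is local and commutative: the relation $\omega_e=0$ holds for the process and fails in the model. We show that, for a large class of groups, defects of this kind are the only obstruction. Our results are the following.
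\begin{itemize}
\item We give a necessary and sufficient condition for uniform convergence (Theorem~A). It involves no independence, mixing, regularity or arithmetic assumption on the process.
\item We verify the condition for broad classes of continuously distributed disorder (Corollary~B), and for finitely many complex values over all sofic groups (Corollary~C).
\item We prove the underlying maximality property of the von Neumann rank on crossed products (Theorem~D).
\end{itemize}

\subsection{Description of results}\label{sec:results}
Let $G$ be a finitely generated group with identity $e$ and a sofic approximation $(V_n,\sigma_n)$. Thus $\sigma_n\colon G\to\mathrm{Sym}(V_n)$, and each of the conditions $\sigma_n^g\sigma_n^hv=\sigma_n^{gh}v$ and $\sigma_n^gv\ne v$ (for $g\neq e$) holds at all but $o(|V_n|)$ points $v$. Let $\cX$ be a compact metric space, and let $\mu$ be a probability measure on $\cX^G$ invariant under the shift $h.\omega=(\omega_{gh})_g$. For $\rho\in\cX^{V_n}$ put
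\[
\Pi_v\rho=(\rho_{\sigma_n^gv})_{g\in G},\qquad P_\rho=\frac1{|V_n|}\sum_{v\in V_n}\delta_{\Pi_v\rho}.
\]
A \emph{model} is a sequence of probability measures $\mu_n$ on $\cX^{V_n}$. If it converges locally and empirically (\emph{le-converges}) to $\mu$, then $P_\rho(f)\to\mu(f)$ in $\mu_n$-probability for every continuous $f$. This is the only property of le-convergence that we use. Every sofic model of an ergodic process le-converges \cite[Corollary~5.7]{Aus16}.

A \emph{coefficient algebra} is a unital complex algebra $\cB$ of bounded Borel functions on $\cX^G$ that is closed under shifts and complex conjugation. As in \cite{DPS26}, we assume throughout that all $\sigma_n$ are homomorphisms, or that all $b\in\cB$ are \emph{local}, i.e.\ depend on finitely many coordinates. A \emph{$\cB$-operator} is a family of self-adjoint operators on $\ell^2(G)$ of the form
\[
H^\omega f(x)=\sum_{g\in S}h_g(x.\omega)f(gx),\qquad S\subseteq G\text{ finite},\quad h_g\in\cB .
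\]
Its IDS is $N(\beta)=\int\langle\delta_e,1_{(-\infty,\beta]}(H^\omega)\delta_e\rangle\,d\mu(\omega)$. An \emph{approximation} consists of self-adjoint operators $H_n^\rho$ on $\ell^2(V_n)$ with
\[
H_n^\rho f(v)=\sum_{g\in S}h_g(\Pi_v\rho)f(\sigma_n^gv)
\]
for all $f$, all $\rho$, and all $v$ outside a set of size $o(|V_n|)$. The induced approximations of \cite{DPS26} are examples. Let $N_n^\rho(\beta)$ be the number of eigenvalues of $H_n^\rho$ that are at most $\beta$, counted with multiplicity.

The class of groups $\cC$ is defined in Section~\ref{sec:class}. It contains the amenable groups and is closed under subgroups, extensions, increasing unions, and arbitrary amalgamated products and HNN extensions. It includes products of free groups, virtually special groups, one-relator groups and $3$-manifold groups.

\medskip
{\bf Theorem A.} {\em Let $\cB$ be a coefficient algebra such that $P_\rho(b)\to\mu(b)$ in $\mu_n$-probability for all $b\in\cB$. Assume that $G\in\cC$, or more generally:
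\begin{itemize}
\item[(F)] there is a normal subgroup $\Lambda$ with $G/\Lambda\in\cC$ such that each $b\in\cB$ takes finitely many values on $\Lambda.\omega$ for $\mu$-almost every $\omega$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] For every $b\in\cB$ we have $P_\rho(\{b=0\})\to\mu(\{b=0\})$ in $\mu_n$-probability.
\item[(ii)] For every $\cB$-operator and every approximation there are sets $A_n\subseteq\cX^{V_n}$ with $\mu_n(A_n)\to1$ and
\[
\lim_{n\to\infty}\ \sup_{\rho\in A_n}\ \sup_{\beta\in\R}\left|\frac{N_n^\rho(\beta)}{|V_n|}-N(\beta)\right|=0 .
\]
\end{itemize}}
\medskip

For a given operator one takes for $\cB$ the algebra generated by its matrix entries. Then (i) says that every polynomial relation among finitely many entries occurs in the model with the correct frequency. This is often automatic.

\medskip
{\bf Corollary B.} {\em Let $G\in\cC$ and let $(\mu_n)$ le-converge to $\mu$. The uniform convergence in \textup{(ii)} holds in each of the following cases.
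\begin{itemize}
\item[(a)] The finite-dimensional marginals of $\int P_\rho\,d\mu_n(\rho)$ converge in total variation to those of $\mu$, and the $h_g$ are arbitrary bounded local Borel functions.
\item[(b)] $\cX$ is an interval, the finite-dimensional marginals of $\mu$ are absolutely continuous, and the $h_g$ are local and real-analytic.
\end{itemize}}
\medskip

Part (b) applies to the Schr\"odinger operator $\Delta+\omega$ along \emph{every} le-convergent model. Nothing is assumed about conditional laws, so the potential at a site may be determined by the potential elsewhere. At the other extreme, the choice $\Lambda=G$ removes the rationality assumption from \cite[Theorem~C]{DPS26}.

\medskip
{\bf Corollary C.} {\em Let $G$ be any finitely generated sofic group and let $(\mu_n)$ le-converge to $\mu$. The uniform convergence in \textup{(ii)} holds whenever the $h_g$ are continuous and take finitely many complex values.}
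\medskip

We have not been able to decide whether Theorem~A holds without (F). In particular, general continuously distributed disorder on infinite Kazhdan groups remains open.

The main ingredient is the following statement, whose terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:layers}. The ring $R_e$ need not be commutative, and the induction depends on this freedom.

\medskip
{\bf Theorem D.} {\em Let $K\in\cC$ and let $R=\bigoplus_{g\in K}R_g$ be a crossed product with von Neumann rank $\rk_2$. If a rank function $\rk\ge\rk_2$ on $R$ agrees with $\rk_2$ on $R_e$, then $\rk=\rk_2$.}
\medskip

The proof builds on several known ideas. Approximation is deduced from maximality of a rank function in \cite{JL20}. Our F{\o}lner argument is a relative form of the one in \cite{Ele06}. Cutting solutions along an edge of a tree goes back to Linnell \cite{Lin93}. The resulting dimension formula is a relative of Friedman's maximum excess \cite{Fri15} and of the rank formulas for free variables in \cite{MSY19,ACSY21}. For group rings, graphs of groups with arbitrary edge groups are studied in connection with the Atiyah conjecture in \cite{GoG26}. We use no result from that paper and claim no novelty for constant coefficients.

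The difficulty in our setting is that the dimension formula involves subspaces defined by analytic limits, which have no exact counterpart in the model. We replace them by algebraically defined ones, using a Harder--Narasimhan filtration \cite{HN75} and a descent theorem.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on groups and rank functions. Section~\ref{sec:layers} constructs the filtrations. F{\o}lner actions and trees are treated in Section~\ref{sec:actions}. Section~\ref{sec:descent} proves descent and Theorem~D. Theorem~A and its corollaries are derived in Section~\ref{sec:luck}. The supplementary Section~\ref{sec:supp} contains an estimate for matrices with finitely many entries, following the strategy of \cite{Jai19}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The class $\cC$}\label{sec:class}
All groups are countable. We call an action of $K$ on a set a \emph{F{\o}lner action} if for every finite $S\subseteq K$ and every $\varepsilon>0$ there is a non-empty finite set $F$ with $|SF|\le(1+\varepsilon)|F|$. By averaging, $F$ can be chosen inside one orbit.

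\begin{defn}
Let $\cC$ be the smallest class that contains the trivial group and contains a group $K$ whenever
\begin{itemize}
\item $K$ has a F{\o}lner action with all point stabilizers in $\cC$, or
\item $K$ acts without inversions on a tree with all vertex stabilizers in $\cC$.
\end{itemize}
\end{defn}

The action of an amenable group on itself is F{\o}lner. So are actions on finite sets, and the action of an increasing union $\bigcup_iK_i$ on the cosets of all the $K_i$. Amalgamated products and HNN extensions act on their Bass--Serre trees. Closure of $\cC$ under subgroups and extensions follows by induction, restricting the action or pulling it back from the quotient.

\begin{exmp}
The class $\cC$ contains free groups, right-angled Artin groups and one-relator groups, since these embed in iterated HNN extensions of cyclic groups. Hence it contains all virtually special groups, among them the closed hyperbolic $3$-manifold groups \cite{Ago13}. By geometrization it contains all fundamental groups of compact $3$-manifolds. It also contains the braid groups and the groups $\mathrm{SL}_2(\Z[1/m])$.
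\end{exmp}

\subsection{Von Neumann dimension}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\cU$ be the algebra of affiliated operators; see \cite[Chapters 6 and 8]{Luc02}. Every matrix $a$ over $\cU$ has a Moore--Penrose inverse $a^+$, so $\cU$ is a von Neumann regular ring.

A \emph{subspace} of $\cU^k$ is a finitely generated right submodule. It equals $p\,\cU^k$ for a unique projection $p\in M_k(\cN)$, and its dimension is $\sum_i\tau(p_{ii})$. We identify it with the closed right-invariant subspace $pL^2(\cN)^k$. Sums and images then correspond to closed sums and closed images. A subspace over a von Neumann subalgebra is identified with the subspace over $\cN$ that has the same projection.

Sums, intersections, images and preimages are continuous in the metric $\dim(Y+Y')-\dim(Y\cap Y')$, and monotone sequences converge in this metric. The dimension extends to arbitrary $\cU$-modules. It is additive on short exact sequences and continuous along directed unions.

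\subsection{Rank functions and formulas}
A (Sylvester) \emph{rank function} on a unital ring $R$ assigns a non-negative number to each rectangular matrix over $R$, such that $\rk0=0$, $\rk1=1$, $\rk(AB)\le\min(\rk A,\rk B)$, and
\[
\rk\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge\rk A+\rk B,\qquad\text{with equality if }C=0 .
\]
Equalities and inequalities between rank functions always refer to all matrices over the ring in question. A homomorphism $R\to\cU$ yields the \emph{von Neumann rank} $\rk_2A=\dim\im A$. We use two standard facts, see \cite[Chapters 4 and 7]{Sch85} and \cite{Li21}.
\begin{itemize}
\item[(R1)] Let $\delta\geq 0$ be a function on finitely presented left $R$-modules that is additive on direct sums and has $\delta(R)=1$. Suppose that $\delta(M_3)\le\delta(M_2)\le\delta(M_1)+\delta(M_3)$ whenever $M_1\to M_2\to M_3\to0$ is exact. Then $\rk A=n-\delta(R^n/R^mA)$, for $A$ of size $m\times n$, is a rank function.
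\item[(R2)] A rank function extends to the ring $R'$ obtained by universally inverting a set of elements of rank one. After adding an identity block and multiplying by invertible matrices, every matrix over $R'$ becomes the image of a matrix over $R$.
\end{itemize}

A \emph{formula} over $R$ is a pair $\phi=(A,B)$ of matrices with the same number of columns. In every left $R$-module $E$ it defines the subgroup $\phi(E)=\{B\xi: A\xi=0\}$ of some $E^k$. We write $\phi\subseteq\psi$ if $\phi(E)\subseteq\psi(E)$ for all $E$. Sums, direct sums, intersections, images and preimages under matrices over $R$ are again given by formulas. For a rank function $\rk$ put
\[
d(\phi)=\rk\binom AB-\rk A .
\]
For $\rk_2$ this number is $d_2(\phi)=\dim\phi(\cU)$. If $A$ has $n$ columns, then $d(\ker A)=n-\rk A$. The next lemma is well known, cf.\ \cite{CB94}.

\begin{lem}\label{lem:formula}
The function $d$ is monotone and additive on direct sums. Moreover, $d(\phi)=d(C\phi)+d(\phi\cap\ker C)$ for every matrix $C$ of suitable size.
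\end{lem}

\begin{proof}
Additivity is clear. The last identity follows by writing $C\phi=(A,CB)$ and $\phi\cap\ker C=(\binom A{CB},B)$. For monotonicity we use
\[
\rk\begin{pmatrix}U\\V\\W\end{pmatrix}+\rk V\le\rk\binom UV+\rk\binom VW,\qquad
\rk(PQ)+\rk(QX)\le\rk Q+\rk(PQX).
\]
In both cases, elementary operations turn the block sum of the matrices on the right into a block triangular matrix with the matrices on the left as diagonal blocks.

Let $(A,B)\subseteq(A',B')$. Testing this on the module presented by $A$ gives matrices $X,Y,Z$ with $A'X=YA$ and $B'X=B+ZA$. The two inequalities now give
\[
\rk\binom AB-\rk A\le\rk\binom{A'X}{B'X}-\rk(A'X)\le\rk\binom{A'}{B'}-\rk A'.\qedhere
\]
\end{proof}

\section{Crossed products and layers}\label{sec:layers}

This section sets up the induction. It also provides a canonical way to replace an arbitrary subspace by a family of algebraically defined ones.

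\begin{defn}[Crossed products and rigid groups]
A \emph{crossed product} over a group $K$ is a unital $*$-subring $R=\bigoplus_{g\in K}R_g$ generating a tracial von Neumann algebra $(\cN,\tau)$, such that $R_gR_h\subseteq R_{gh}$, $R_g^*=R_{g^{-1}}$, $\tau(R_g)=0$ for $g\ne e$, and each $R_g$ contains a unitary $u_g$. We call $K$ \emph{rigid} if the conclusion of Theorem~D holds for all crossed products over $K$.
\end{defn}

Fix a crossed product. For $L\le K$, the ring $R_L=\bigoplus_{g\in L}R_g$ is a crossed product over $L$. It generates a von Neumann algebra $\cN_L$. The space $L^2(\cN)$ is the orthogonal sum of the closed spans of the $R_g$. For $C\subseteq K$ let $E_C$ be the projection onto the summands with $g\in C$. For $r\in R_g$ we have
\begin{equation}\label{eq:E}
r\,E_C(\xi)=E_{gC}(r\xi),\qquad E_C(\xi)\,r=E_{Cg}(\xi r).
\end{equation}

Let $\Sub(L)$ be the family of subspaces whose projection has entries in $\cN_L$. A subspace is \emph{$L$-definable} if it equals $\phi(\cU)$ for a formula $\phi$ over $R_L$. Let $\Rat(L)$ be the closure of the $L$-definable subspaces in $\Sub(L)$. Both $\Sub(L)$ and $\Rat(L)$ are closed under sums, intersections, monotone limits, and images and preimages under matrices over $R_L$.

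\begin{lem}\label{lem:regular}
The operators affiliated with $\cN_L$ whose graph is $L$-definable form a regular ring $\cR_L\supseteq R_L$. Projections onto $L$-definable subspaces have entries in $\cR_L$, and kernels of matrices over $\cR_L$ are $L$-definable.
\end{lem}

\begin{proof}
Sums, compositions and entries of definable maps are definable, and so are their kernels and images. If $Y=B\ker A$ is definable, so is $Y^\perp=\{\eta:B^*\eta\in\im A^*\}$. Hence the projection onto $Y$ has a definable graph. For $x\in\cR_L$, the graph of $x^+$ is $\{(\xi,\eta):\eta\in(\ker x)^\perp,\ \xi-x\eta\in(\im x)^\perp\}$. Thus $x^+\in\cR_L$.
\end{proof}

Let $\mathcal L$ be $\Sub(L)$ or $\Rat(L)$. For any subspace $X\subseteq\cU^k$ and $s\in[0,1]$ put
\[
h_{\mathcal L}(X,s)=\sup\big\{\dim(X\cap Y)-s\dim Y:\ Y\in\mathcal L,\ Y\subseteq \cU^k\big\}.
\]

\begin{lem}[Layers]\label{lem:layers}
The supremum is attained at a largest subspace $X_s$, called the \emph{$s$-layer} of $X$ in $\mathcal L$. The following hold.
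\begin{itemize}
\item[(a)] For almost every $s$, the layer $X_s$ is the only maximizer.
\item[(b)] $\int_0^1\dim X_s\,ds=\dim X$.
\item[(c)] If $a$ is a matrix over $R_L$ and $aX\subseteq X'$, then $aX_s\subseteq X'_s$ for all $s$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\Phi(Y)=\dim(X\cap Y)-s\dim Y$. This function is continuous and satisfies $\Phi(Y+Y')+\Phi(Y\cap Y')\ge\Phi(Y)+\Phi(Y')$. So the deficit $D=\sup\Phi-\Phi$ satisfies $D(Y+Y')\le D(Y)+D(Y')$. Choose $Y_j\in\mathcal L$ with $D(Y_j)\le2^{-j}$. The joins $\bigvee_{j>i}Y_j$ have deficit at most $2^{-i}$, so they decrease to a maximizer. Countable joins of maximizers are maximizers, hence there is a largest one.

The function $h=h_{\mathcal L}(X,\cdot)$ is convex and Lipschitz, with $h(0)=\dim X$ and $h(1)=0$. Where it is differentiable, every maximizer has dimension $-h'(s)$. This proves (a) and (b).

For (c), let $\Phi'$ be the function attached to $X'$. Put $Y_0=X_s\cap a^{-1}X'_s$ and $Y_1=X'_s+aX_s$. Then $a$ induces an isomorphism $X_s/Y_0\to Y_1/X_s'$ and an injection
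\[
(X\cap X_s)/(X\cap Y_0)\longrightarrow(X'\cap Y_1)/(X'\cap X'_s).
\]
Therefore $\Phi'(Y_1)-\Phi'(X'_s)\ge\Phi(X_s)-\Phi(Y_0)\ge0$. So $Y_1$ is a maximizer, and $Y_1=X_s'$.
\end{proof}

\begin{defn}[Descent]
A subgroup $L$ \emph{has descent} in $K$ if, for every crossed product over $K$ and every $X\in\Sub(L)$, the $s$-layers of $X$ in $\Rat(L)$ and in $\Rat(K)$ coincide for almost every $s$.
\end{defn}

\section{F{\o}lner actions and actions on trees}\label{sec:actions}

Throughout this section, $R$ is a crossed product over $K$, and $\rk\ge\rk_2$ is a rank function that agrees with $\rk_2$ on $R_e$. Then $\rk=\rk_2$ on $R_L$ for every rigid subgroup $L$. To prove that $K$ is rigid, it suffices to show $\rk a\le\rk_2a$ for square matrices $a\in M_k(R)$.

\begin{prop}\label{prop:folner}
If $K$ has a F{\o}lner action with rigid stabilizers, then $K$ is rigid.
\end{prop}

\begin{proof}
Let $S\ni e$ be a finite set containing all degrees that occur in $a$. Given $\varepsilon>0$, choose a rigid subgroup $L$ and a finite set $F\subseteq K/L$ with $0<|SF|\le(1+\varepsilon)|F|$. Fix coset representatives $g_x$, and let $U_F$ be the block row $(u_{g_x}1_k)_{x\in F}$. Then $aU_F=U_{SF}\,a_F$ for a matrix $a_F$ over $R_L$. The formula $\phi=(a_F,U_F)$ is contained in $\ker a$. Since $\rk a_F=\rk_2a_F$ and $\rk\geq\rk_2$, we get
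\[
k-\rk a\ \ge\ d(\phi)\ \ge\ d_2(\phi).
\]

The map $U_F$ embeds $L^2(\cN_L)^{k|F|}$ isometrically in $L^2(\cN)^k$ as a right $\cN_L$-module $\mathcal H_F$. If $Y$ is a subspace with projection $p$, then the compression of $p$ to $\mathcal H_F$ has $\cN_L$-trace $\sum_{x,i}\tau(u_{g_x}^*p_{ii}u_{g_x})=|F|\dim Y$. Hence $\dim_{\cN_L}(Y\cap\mathcal H_F)\le|F|\dim Y$.

Consider $a_F$ as an operator on $L^2(\cN_L)^{k|F|}$. Its kernel embeds in $\phi(\cU)\cap\mathcal H_F$, and its closed image embeds in $\im a\cap\mathcal H_{SF}$. Consequently
\[
k|F|\le|F|\,d_2(\phi)+|SF|\rk_2a .
\]
The two displays give $\rk a\le(1+\varepsilon)\rk_2a$.
\end{proof}

\begin{prop}\label{prop:tree}
Let $K$ act without inversions on a tree. Suppose that the vertex stabilizers are rigid, and that each edge stabilizer has descent in the stabilizers of both endpoints. Then $K$ is rigid.
\end{prop}

\begin{proof}
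We may assume that the tree has an edge. Orient the edges invariantly and choose representatives of the vertex orbits. In each edge orbit choose an edge $y$ whose origin $v=v(y)$ is a representative. Its terminus is $t_yw$, for a representative $w=w(y)$ and some $t_y\in K$. Write $K_v$ and $K_y$ for stabilizers, and put $u_y=u_{t_y}$.

\emph{Step 1: linearization.} We replace the system $ax=0$ by a finite system $Ax=0$ of the form
\begin{equation}\label{eq:system}
(Ax)_y:=b_yx_{v(y)}-u_yc_yx_{w(y)}=0 .
\end{equation}
Here $x_v$ is a column of variables for each representative $v$, and $b_y$ and $c_y$ are matrices over $R_{K_{v(y)}}$ and $R_{K_{w(y)}}$.

Fix a representative $v_0$. Following the path from $v_0$ to $gv_0$, write
\[
g=h_0t_{y_1}^{\epsilon_1}h_1\cdots t_{y_r}^{\epsilon_r}h_r,\qquad h_i\in K_{v_i},\quad v_r=v_0 .
\]
Here $(v_{i-1},v_i)$ is $(v(y_i),w(y_i))$ if $\epsilon_i=1$, and the reversed pair if $\epsilon_i=-1$. For each degree $g$ occurring in $a$, put $x_{g,r}=x$ and introduce new variables by
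\[
x_{g,i-1}=u_{y_i}^{\epsilon_i}u_{h_i}x_{g,i}\qquad(i=r,\dots,1).
\]
Attach $x_{g,i}$ to $v_i$. These equations have the form \eqref{eq:system}, after multiplication by $u_{y_i}$ if $\epsilon_i=-1$. The system $ax=0$ becomes $\sum_ga'_gx_{g,0}=0$ with $a_g'$ over $R_{K_{v_0}}$. This also has the form \eqref{eq:system}, up to a unitary factor, for any $y$ with $v_0\in\{v(y),w(y)\}$.

A coordinate projection maps $\ker A$ bijectively onto $\ker a$ in every module. By Lemma~\ref{lem:formula}, it remains to prove $d(\ker A)\ge d_2(\ker A)$.

\emph{Step 2: a dimension formula.} Let $Z\subseteq L^2(\cN)^m$ be a right-invariant linear space and let $L\le K$. Let $Z^L$ be the closed span of the spaces $E_{Lg}Z$, $g\in K$. By \eqref{eq:E} it is right-invariant. Its projection commutes with $E_L$, and hence has entries in $\cN_L$. Thus $Z^L$ is the smallest member of $\Sub(L)$ containing $Z$.

Let $Z_v$ consist of the components $x_v$ of all $L^2$-solutions of \eqref{eq:system}. Put $W_v=Z_v^{K_v}$ and $W_y=(b_yZ_{v(y)})^{K_y}$. Minimality of the $W_v$ gives
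\begin{equation}\label{eq:incl}
b_yW_{v(y)}\subseteq W_y,\qquad c_yW_{w(y)}\subseteq u_y^{-1}W_y .
\end{equation}
So $A$ restricts to a map $\bigoplus_vW_v\to\bigoplus_yW_y$ with kernel $\ker A$. We claim that this map has dense range.

Let $x$ be a solution and let $D$ be a set of vertices of the tree. Put $x^D_v=E_{\{g\,:\,g^{-1}v\in D\}}x_v$. This vector lies in $W_v$, because the index set is a union of cosets $K_vg$. By \eqref{eq:E} and \eqref{eq:system},
\[
(Ax^D)_y=\sum_{g\in K}\Big(1_D\big(g^{-1}v(y)\big)-1_D\big(g^{-1}t_yw(y)\big)\Big)E_{\{g\}}\big(b_yx_{v(y)}\big).
\]
The bracket compares the two endpoints of the edge $g^{-1}y$. Remove a single edge $g^{-1}y$ from the tree, and let $D$ be the component of its origin. Then $Ax^D$ has $y$-component $E_{K_yg}(b_yx_{v(y)})$, and all its other components vanish. Such vectors span a dense subspace of $W_y$. This proves the claim, and hence
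\begin{equation}\label{eq:euler}
d_2(\ker A)=\sum_v\dim W_v-\sum_y\dim W_y .
\end{equation}

\emph{Step 3: passage to formulas.} Let $W_{v,s}$ and $W_{y,s}$ be the $s$-layers of $W_v$ in $\Rat(K_v)$ and of $W_y$ in $\Rat(K_y)$. By descent, $W_{y,s}$ is also the layer of $W_y$ in $\Rat(K_{v(y)})$, for almost every $s$. Conjugation by $u_y$ shows that $u_y^{-1}W_{y,s}$ is the layer of $u_y^{-1}W_y$ in $\Rat(t_y^{-1}K_yt_y)$. By descent again, it is the layer in $\Rat(K_{w(y)})$ for almost every $s$.

Lemma~\ref{lem:layers}(c) now shows that the $s$-layers satisfy \eqref{eq:incl} for almost every $s$. By Lemma~\ref{lem:layers}(b) and \eqref{eq:euler}, we can fix such an $s$ with
\[
\sum_v\dim W_{v,s}-\sum_y\dim W_{y,s}\ \ge\ d_2(\ker A).
\]
Approximate these layers by formulas $\phi_v$ over $R_{K_v}$ and $\phi_y$ over $R_{K_y}$. Intersect $\phi_v$ with the formulas $b_y^{-1}\phi_y$ for $v(y)=v$, and with $c_y^{-1}(u_y^{-1}\phi_y)$ for $w(y)=v$. These are formulas over $R_{K_v}$, since $u_y^{-1}\phi_y$ is obtained by conjugating the matrices of $\phi_y$. By continuity and \eqref{eq:incl}, the new $\phi_v$ still approximates $W_{v,s}$ as well as we wish.

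Now $A$ maps $\bigoplus\phi_v$ into $\bigoplus\phi_y$ in every module. Since the vertex stabilizers are rigid, Lemma~\ref{lem:formula} gives
\[
d(\ker A)\ge\sum_vd(\phi_v)-\sum_yd(\phi_y)=\sum_vd_2(\phi_v)-\sum_yd_2(\phi_y).
\]
Letting the approximation error tend to zero yields $d(\ker A)\ge d_2(\ker A)$.
\end{proof}

The trivial group is rigid and has descent in itself. This gives the first non-amenable examples.

\begin{cor}\label{cor:free}
Free groups are rigid.
\end{cor}

\section{Descent in rigid groups}\label{sec:descent}

We now show that the descent hypothesis in Proposition~\ref{prop:tree} is automatic.

\begin{prop}\label{prop:descent}
Every subgroup $L$ of a rigid group $K$ has descent in $K$.
\end{prop}

The idea is to adjoin free variables commuting with $R_L$ in two ways. Inside a von Neumann algebra they commute with all of $\cN_L$. In a purely algebraic construction they need only commute with $\cR_L$. Rigidity forces the two resulting ranks to agree.

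\subsection{Adjoining free variables}
Fix a crossed product $R$ over the rigid group $K$, a subgroup $L$, and integers $0<l<m$. Indices range over $1\le i\le l$ and $1\le j\le m$.

Let $F$ be the free group on symbols $z_{ij,x}$ with $x\in K/L$, on which $K$ acts by permuting the $x$. Let $\lambda$ be the regular representation of $F\rtimes K$, and put
\[
\tilde R=\bigoplus_{g\in K}\bigoplus_{w\in F}R_g\otimes\lambda_{wg}\ \subseteq\ \cN\,\bar\otimes\,\lambda(F\rtimes K)''.
\]
This is a crossed product over $K$. Its identity component is a crossed product over $F$ with identity component $R_e$. The map $r\mapsto r\otimes\lambda_g$ for $r\in R_g$ preserves the trace. It therefore embeds $\cU$ in the algebra $\tilde\cU$ of affiliated operators attached to $\tilde R$. The unitaries $z_{ij,L}$ commute with $R_L$, and hence with all operators affiliated with $\cN_L$.

On the algebraic side, write $\cR=\cR_K$ and $\cS=\cR_L$. Let $T$ be the ring generated by $\cR$ and symbols $z_{ij}$, subject only to the relations that the $z_{ij}$ commute with $\cS$. This is the tensor ring $\bigoplus_{q\ge0}B^{\otimes q}$ of the $\cR$-bimodule $B=\bigoplus_{i,j}\cR\otimes_\cS\cR$. Sending $z_{ij}$ to $z_{ij,L}$ defines a homomorphism $\pi\colon T\to\tilde\cU$.

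All modules over the regular rings $\cR$ and $\cS$ are flat. For a left $\cR$-module $E$ put $\dim E=\dim(\tilde\cU\otimes_\cR E)$; this is additive on short exact sequences. For a finitely generated left $T$-module $M$, consider the multiplication map
\[
\nu_M\colon B\otimes_\cR M=\bigoplus_{i,j}\cR\otimes_\cS M\to M,\qquad(r_{ij}\otimes\xi_{ij})\mapsto\sum_{i,j} r_{ij}z_{ij}\xi_{ij}.
\]
Its cokernel is finitely generated over $\cR$. Define
\[
\chi(M)=\dim\coker\nu_M-\dim\ker\nu_M\in[-\infty,\infty),\qquad\delta(M)=\sup_{M\twoheadrightarrow M'}\chi(M').
\]
This is a version of the inner rank of Cohn and Schofield \cite{Coh06,Sch85}.

\begin{lem}\label{lem:generic}
The function $\delta$ defines a rank function $\rk$ on $T$ by \textup{(R1)}. It agrees with $\rk_2\circ\pi$ on the subring generated by $R$ and the $z_{ij}$.
\end{lem}

\begin{proof}
By flatness and the snake lemma, $\chi$ is additive on short exact sequences of finitely generated modules. Also $\chi(T\otimes_\cR E)=\dim E$ for finitely generated $E$, and $\chi\le n$ on modules with $n$ generators. Let $M_1\to M_2\to M_3\to0$ be exact. Every quotient of $M_2$ is then an extension of a quotient of $M_3$ by a quotient of $M_1$. The hypotheses of (R1) follow. We also obtain $\rk\le\rk_2$ on $\cR$.

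Next we show $\rk\ge\rk_2\circ\pi$. It suffices to prove $\chi(M)\le\dim(\tilde\cU\otimes_TM)$ for every module $M=T^n/J$. The map $\nu_{T^n}$ is injective, so the snake lemma gives $\chi(M)=n-\dim(J/BJ)$. Let $J_q$ consist of the elements of $J$ of degree at most $q$, with $J_{-1}=0$. By flatness, $B\otimes_\cR-$ preserves intersections, so $BJ\cap J_q=BJ_{q-1}$. Hence $J/BJ$ has an exhaustive filtration with quotients
\[
D_q=J_q/(J_{q-1}+BJ_{q-1}).
\]
On the other hand, $TJ_q/TJ_{q-1}$ is a quotient of $T\otimes_\cR D_q$. So the image of $\tilde\cU\otimes_TJ$ in $\tilde\cU^n$ has dimension at most $\sum_q\dim D_q=\dim(J/BJ)$. This is the desired inequality.

In particular $\rk z_{ij}=1$. By (R2), $\rk$ extends to the ring $T'$ in which the $z_{ij}$ are inverted, and $\rk\ge\rk_2\circ\pi$ still holds there. The element $u_gz_{ij}u_g^{-1}\in T'$ depends only on $i$, $j$ and $gL$, and it commutes with $R_e$. Sending $z_{ij,gL}$ to it extends the map $R\to T'$ to a homomorphism $\iota\colon\tilde R\to T'$ with $\pi\iota=\mathrm{id}$.

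Thus $\rk\circ\iota\ge\rk_2$ on $\tilde R$, with equality on $R_e$. By Corollary~\ref{cor:free}, equality holds on the identity component of $\tilde R$. Since $K$ is rigid, it holds on $\tilde R$. Finally, $\iota(\tilde R)$ contains the images of $R$ and of the $z_{ij}$.
\end{proof}

\subsection{Comparison of layers}

\begin{lem}\label{lem:compare}
If $P\subseteq\cU^k$ is $K$-definable, then $h_{\Sub(L)}(P,\cdot)=h_{\Rat(L)}(P,\cdot)$.
\end{lem}

\begin{proof}
By continuity it suffices to consider $s=l/m$. Let $P=\phi(\cU)$, and let $\psi$ be the formula in columns $x_1,\dots,x_m$ of length $k$ that says
\[
x_j\in\phi\quad\text{for all }j,\qquad\sum_jz_{ij}x_j=0\quad\text{for all }i.
\]
Let $d$ be attached to the rank function of Lemma~\ref{lem:generic}. That lemma gives $d(\psi)=d_2(\psi)$.

Let $X\in\Sub(L)$. In $\tilde\cU$, the projection onto $X$ commutes with the $z_{ij}$. So the matrix $(z_{ij})$ maps $(P\cap X)^m$ into $X^l$, and
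\begin{equation}\label{eq:lower}
d_2(\psi)\ge m\dim(P\cap X)-l\dim X .
\end{equation}

The projection $p$ onto $P$ has entries in $\cR$ by Lemma~\ref{lem:regular}. As $\cR$ is regular, $\phi$ defines the image of one idempotent matrix in all $\cR$-modules. Evaluating in $\cU$ shows that we may take this idempotent to be $p$. Hence $d(\psi)=\delta(M)$, where $M$ is the $T$-module generated by the entries of $x_1,\dots,x_m$ with relations $px_j=x_j$ and $\sum_jz_{ij}x_j=0$.

Let $M'$ be a quotient of $M$, and put
\[
I=\{c\in\cS^{1\times k}:\ cx_j=0\text{ in }M'\text{ for all }j\},\qquad E=\cR\otimes_\cS(\cS^{1\times k}/I).
\]
For each $i$, the map $r\otimes c\mapsto(r\otimes cx_j)_j$ embeds $E$ in the summands of $B\otimes_\cR M'$ with first index $i$, by flatness. Its image lies in $\ker\nu_{M'}$, because $c$ commutes with the $z_{ij}$. Thus $\dim\ker\nu_{M'}\ge l\dim E$.

Given $\varepsilon>0$, choose finitely many rows in $I$ whose common kernel $Y\subseteq\cU^k$ has $\dim Y\le\dim E+\varepsilon$. The subspace $Y$ is $L$-definable. Each $x_j$ is annihilated by these rows and by $1-p$. So its entries generate an $\cR$-module of dimension at most $\dim(P\cap Y)$. The entries of all the $x_j$ generate $\coker\nu_{M'}$. Therefore
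\[
\chi(M')\le m\dim(P\cap Y)-l\dim Y+l\varepsilon\le m\,h_{\Rat(L)}(P,l/m)+l\varepsilon .
\]
It follows that $d(\psi)\le m\,h_{\Rat(L)}(P,l/m)$. With \eqref{eq:lower} this gives $h_{\Sub(L)}\le h_{\Rat(L)}$ at $(P,l/m)$. The reverse inequality is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $X\in\Sub(L)$ and let $P$ be $K$-definable. A subscript $r\in(0,1)$ denotes layers in $\Sub(L)$. By Lemmas~\ref{lem:compare} and~\ref{lem:layers}(a), $P_r\in\Rat(L)$ for almost every $r$. Clearly $X_r=X$, so Lemma~\ref{lem:layers}(c) gives $(P\cap X)_r\subseteq P_r\cap X$. By Lemma~\ref{lem:layers}(b),
\[
\dim(P\cap X)-s\dim P=\int_0^1\big(\dim(P\cap X)_r-s\dim P_r\big)\,dr\le h_{\Rat(L)}(X,s).
\]
The $K$-definable subspaces are dense in $\Rat(K)$, so $h_{\Rat(K)}(X,\cdot)=h_{\Rat(L)}(X,\cdot)$. The layers of $X$ in $\Rat(L)$ are thus maximizers in $\Rat(K)$. Lemma~\ref{lem:layers}(a) completes the proof.
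\end{proof}

\begin{proof}[Proof of Theorem~D]
By Propositions~\ref{prop:folner}, \ref{prop:tree} and~\ref{prop:descent}, the class of rigid groups has both closure properties that define $\cC$.
\end{proof}

\section{A L\"uck type approximation theorem for arbitrary coefficients}\label{sec:luck}

We return to the setting of Section~\ref{sec:results}. We first treat a deterministic sequence of configurations, and then deduce Theorem~A.

\subsection{Convergence of ranks}
Let $\cB_0\subseteq\cB$ be a unital subring closed under shifts and conjugation. Let $\rho_n\in\cX^{V_n}$ satisfy
\begin{equation}\label{eq:det}
P_{\rho_n}(b)\to\mu(b)\quad\text{and}\quad P_{\rho_n}(\{b=0\})\to\mu(\{b=0\})\qquad\text{for all }b\in\cB_0 .
\end{equation}
Let $R\subseteq L^\infty(\mu)\rtimes G$ be the ring of finite sums $a=\sum b_gu_g$ with $b_g\in\cB_0$. Here $u_gbu_g^{-1}=b(g^{-1}.\,\cdot\,)$ and $\tau(a)=\mu(b_e)$. To $a$ we associate the matrices
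\[
a_nf(v)=\sum_gb_g(\Pi_v\rho_n)f(\sigma_n^{g^{-1}}v),
\]
and we do the same entrywise for matrices over $R$. By \eqref{eq:det}, a function in $\cB_0$ that vanishes almost everywhere vanishes at all but $o(|V_n|)$ of the points $\Pi_v\rho_n$. Hence $a\mapsto a_n$ is a well-defined $*$-homomorphism up to errors of bounded norm and of rank $o(|V_n|)$.

For a free ultrafilter $\mathfrak u$, we obtain a rank function $\rk a=\lim_{\mathfrak u}\operatorname{rank}(a_n)/|V_n|$ on $R$. The normalized traces of $a_n$ converge to $\tau(a)$. So the spectral measures of $a_n^*a_n$ converge weakly to that of $a^*a$, and
\begin{equation}\label{eq:gap}
\rk a-\rk_2a=\lim_{\delta\to0}\lim_{\mathfrak u}\frac{\#\{\text{singular values of }a_n\text{ in }(0,\delta]\}}{|V_n|}\ \ge0 .
\end{equation}

We need one estimate for finite matrices. Fix $q,\Delta\in\mathbb N$. A \emph{pattern} is a square matrix of any size whose entries are $0$ or one of $q$ variables, with at most $\Delta$ non-zero entries in each row and column. For $z\in\C^q$, let $\Psi(z,\delta)$ be the supremum, over all patterns evaluated at $z$, of the proportion of singular values in $(0,\delta]$. The following is proved in Section~\ref{sec:supp}.

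\begin{prop}\label{prop:small}
For every $z\in\C^q$ we have $\Psi(z,\delta)\to0$ as $\delta\to0$.
\end{prop}

\begin{thm}\label{thm:rank}
Assume \textup{(F)} and \eqref{eq:det}. Then $\operatorname{rank}(a_n)/|V_n|\to\rk_2a$ for every matrix $a$ over $R$.
\end{thm}

\begin{proof}
Since $\mathfrak u$ is arbitrary, it suffices to show $\rk=\rk_2$. The ring $R$ is a crossed product over $G/\Lambda\in\cC$. By Theorem~D and \eqref{eq:gap}, we need only consider $k\times k$ matrices $a=\sum_{g\in S}b_gu_g$ with $S\subseteq\Lambda$ finite and symmetric.

For a finite set $F\subseteq\Lambda$ containing $e$, let $z(\omega)\in\C^q$ list the entries of all $b_g(h.\omega)$ with $g\in S$ and $h\in F$. Let $\Theta(\omega)\subseteq\C$ be the set of coordinates of $z(\omega)$. Fix $\eta>0$. By (F), we can choose $F$ so large that the event
\[
\{\omega:\ \Theta(g.\omega)=\Theta(\omega)\text{ for all }g\in S\}
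\]
has measure greater than $1-\eta$. This event is a Boolean combination of zero sets of functions in $\cB_0$. Such zero sets are closed under finite intersections. So by \eqref{eq:det} and inclusion--exclusion, the frequency of the event converges to its measure.

For large $n$, all but $\eta|V_n|$ vertices $v$ therefore have the following property: the points $w=\sigma_n^gv$, $g\in S$, are distinct and satisfy $\Theta(\Pi_w\rho_n)=\Theta(\Pi_v\rho_n)$. Replace the rows of $a_n$ at all other vertices by zero. The resulting matrix is block diagonal along the level sets of $v\mapsto\Theta(\Pi_v\rho_n)$. The block containing $v$ is a pattern with $\Delta=k|S|$, evaluated at $z(\Pi_v\rho_n)$. By interlacing and \eqref{eq:gap},
\begin{equation}\label{eq:psi}
\rk a-\rk_2a\le2k\eta+k\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb E\,\Psi(\zeta_n,\delta),
\end{equation}
where $\zeta_n$ has the law of $z$ under $P_{\rho_n}$.

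Let $\zeta$ have the law of $z$ under $\mu$. The moments of the bounded vectors $\zeta_n$ converge to those of $\zeta$. By Skorokhod's theorem we may assume that $\zeta_n\to\zeta$ almost surely. Let $Z\subseteq\C^q$ be an algebraic set defined over $\Q$. It is closed, and $\mathbb P(\zeta_n\in Z)\to\mathbb P(\zeta\in Z)$ by \eqref{eq:det}. Hence $\mathbb P(\zeta\in Z,\ \zeta_n\notin Z)\to0$.

There are countably many such sets $Z$, and each point lies in a smallest one. So with probability tending to one, $\zeta_n$ satisfies every rational polynomial equation satisfied by $\zeta$, and $\Delta\|\zeta_n-\zeta\|_\infty\le\delta$. On this event, the rank of a pattern at $\zeta_n$ is at most its rank at $\zeta$, and the singular values differ by at most $\delta$. Thus $\Psi(\zeta_n,\delta)\le\Psi(\zeta,2\delta)$.

By Proposition~\ref{prop:small} and dominated convergence, the last term in \eqref{eq:psi} vanishes. As $\eta$ was arbitrary, $\rk a=\rk_2a$.
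\end{proof}

\subsection{Uniform convergence of the IDS}

\begin{proof}[Proof of Theorem~A]
Assume (ii), and apply it to multiplication by $|b|^2$ with its diagonal approximation. At $\beta=0$ this gives (i).

Assume (i), and fix a $\cB$-operator with an approximation. Choose $\cB_0$ countable, containing the $h_g$ and, as constants, all jump points of $N$. Countably many quantities converge in probability by hypothesis. A diagonal argument gives Borel sets $A_n$ with $\mu_n(A_n)\to1$ such that \eqref{eq:det} holds for every sequence $\rho_n\in A_n$. It suffices to prove uniform convergence along each such sequence.

The element $a=\sum_gh_gu_{g^{-1}}\in R$ is self-adjoint, and its spectral distribution function is $N$. The matrix $H_n^{\rho_n}$ differs from $a_n$, and from $(a_n+a_n^*)/2$, by matrices of rank $o(|V_n|)$. So the normalized eigenvalue counting measures $\vartheta_n$ of $H_n^{\rho_n}$ converge weakly to the measure $\vartheta$ with distribution function $N$.

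If $\alpha$ is an atom of $\vartheta$, then Theorem~\ref{thm:rank} gives $\vartheta_n(\{\alpha\})\to1-\rk_2(a-\alpha)=\vartheta(\{\alpha\})$. For all other $\alpha$, weak convergence gives $\vartheta_n(\{\alpha\})\to0$. Weak convergence together with convergence on all singletons implies uniform convergence of the distribution functions \cite[Lemma~6.3]{LV09}.
\end{proof}

\begin{proof}[Proof of Corollary~B]
(a) Let $\cB$ consist of all bounded local Borel functions. Given $b\in\cB$ and $\varepsilon>0$, choose a continuous local function $f$ with $\mu(|b-f|)<\varepsilon$. By assumption, $\int P_\rho(|b-f|)\,d\mu_n(\rho)<\varepsilon$ for large $n$. Markov's inequality and le-convergence show that $P_\rho(b)\to\mu(b)$ in probability. Since $1_{\{b=0\}}\in\cB$, condition (i) holds as well.

(b) Let $\cB$ consist of all complex-valued local real-analytic functions. The zero set of $b\in\cB$ is either the whole space or a closed $\mu$-null set. In the second case its indicator is dominated by continuous functions of arbitrarily small integral. So (i) follows from le-convergence.
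\end{proof}

\begin{proof}[Proof of Corollary~C]
Let $\cB$ consist of all continuous functions with finitely many values. They are local by compactness, and their zero sets have continuous indicators. Thus (i) holds, and (F) holds with $\Lambda=G$.
\end{proof}

\section{Supplement: Small singular values of sparse matrices}\label{sec:supp}

We prove Proposition~\ref{prop:small} by induction on the transcendence degree. The base case is L\"uck's determinant argument \cite{Luc94}. The induction step adapts Jaikin-Zapirain's use of centralizer dimensions \cite{Jai19} from group rings to arbitrary sparse matrices.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Call a sequence $a=(a_n)$ of $d_n\times d_n$ matrices \emph{sparse} if it has finitely many distinct entries, and boundedly many non-zero entries in each row and column. Fix a free ultrafilter $\mathfrak u$. Let $\rk a=\lim_{\mathfrak u}\operatorname{rank}(a_n)/d_n$, and let $\rk_2$ be the von Neumann rank in the tracial ultraproduct of the algebras $M_{d_n}(\C)$. Formula \eqref{eq:gap} holds with $d_n$ in place of $|V_n|$. It therefore suffices to prove $\rk a=\rk_2a$ for all sizes $(d_n)$ and all sparse $a$. Changing the sizes shows that this statement includes matrices of sparse sequences.

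\emph{Step 1: reductions.} The entries of $a$ lie in a finite extension of $\Q(t_1,\dots,t_m)$, with $t_1,\dots,t_m$ real and algebraically independent. Replace each entry by its matrix in the regular representation of this extension. After conjugating all blocks by one fixed complex matrix, the new sequence is a direct sum with $a$ as a summand. Since $\rk\ge\rk_2$ on each summand, it suffices to treat the new sequence. Clearing denominators, we may assume that all entries lie in $\Z[t_1,\dots,t_m]$.

If $m=0$, the product of the non-zero eigenvalues of $a_n^*a_n$ is a positive integer. So at most $O(d_n/\log(1/\delta))$ singular values lie in $(0,\delta]$, and we are done.

Let $m\ge1$, $t=t_m$ and $\mathcal O=\Z[t_1,\dots,t_{m-1}]$. By induction, $\rk=\rk_2$ for sparse sequences over $\mathcal O$. This equality extends to polynomial expressions in such sequences and their Moore--Penrose inverses. Indeed, $\eta=b^+\xi$ means $\eta\in\im b^*$ and $b^*b\eta=b^*\xi$, both for finite matrices and for affiliated operators. So the image of such an expression is given by the same formula in both settings, and $d=d_2$ on formulas.

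\emph{Step 2: a transcendental eigenvalue.} Write $a=a(t)$, where $a(x)=\sum_{j=0}^cb_jx^j$ with $c\geq1$ and $b_j$ sparse over $\mathcal O$. Suppose that $\rk_2a(t)<\rk a(t)$. A largest non-zero minor of $a_n(x)$ has degree at most $cd_n$, and it vanishes at each point to order at least the drop in rank there. So $\rk a(x_0)>\rk_2a(t)$ for some integer $x_0$. Replacing $t$ by $t-x_0$, we may assume that $x_0=0$. Put $p=b_0^+b_0$ and
\[
C(x)=1-p+b_0^+a(x)=1+\sum_{j=1}^cb_0^+b_jx^j .
\]
Then $\rk_2C(t)\le1-\rk b_0+\rk_2a(t)<1$. Let $B$ be the block companion matrix of the monic polynomial $y^cC(1/y)$, and let $B_n$ be the corresponding matrices of size $cd_n$. As an affiliated operator, $B$ has the eigenvalue $1/t$. The projection $p'$ onto its eigenspace has trace $\varepsilon>0$.

\emph{Step 3: eigenvalues of large multiplicity.} We have $C(x)=(1-p+b_0^*b_0)^{-1}(1-p+b_0^*a(x))$. So $\det C_n(x)$ is a non-zero constant times the sum of the principal minors of $b_{0,n}^*a_n(x)$ of size $\operatorname{rank}b_{0,n}$. As the $t_i$ are real, this sum equals $f_n(t_1,\dots,t_{m-1},x)$ for a non-zero $f_n\in\Z[x_1,\dots,x_m]$. There is a constant $\kappa$ such that $\deg f_n\le\kappa d_n$, and $|f_n|\le\kappa^{d_n}$ on the unit torus.

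Fix $\eta>0$. Let $\alpha\ne0$ be an eigenvalue of $B_n$ of algebraic multiplicity at least $\eta d_n$. By Gauss's lemma, $(t_1,\dots,t_{m-1},1/\alpha)$ is a zero of an irreducible integer polynomial that divides $f_n$ at least $\eta d_n$ times. This polynomial has degree at most $\kappa/\eta$ and Mahler measure at most $\kappa^{1/\eta}$. Only finitely many integer polynomials satisfy these bounds. Hence there is a non-zero $Q\in\mathcal O[y]$, independent of $n$, that vanishes at $0$ and at all such $\alpha$.

\emph{Step 4: the tensor square.} Fix an integer $r\ge c/\eta$, and put
\[
Z=Q(B)^r,\qquad D=(B\otimes1-1\otimes B)(Z\otimes Z).
\]
On $\im Z_n$, every eigenvalue of $B_n$ has at most $\eta d_n$ Jordan blocks. For roots of $Q$ this holds because only blocks of size greater than $r$ survive. For the other eigenvalues it holds by Step~3. So the kernel of $B_n\otimes1-1\otimes B_n$ on $\im Z_n\otimes\im Z_n$ has dimension at most $\eta d_n\cdot cd_n$. With ranks normalized by $d_n^2$, this says
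\[
\rk(Z\otimes Z)-\rk D\le c\eta .
\]

On the other hand, $Q(1/t)\neq0$, since $t$ is transcendental over $\mathcal O$. So the range of $p'\otimes p'$ lies in the range of $Z\otimes Z$, and it is annihilated by $B\otimes1-1\otimes B$. Hence
\[
\rk_2(Z\otimes Z)-\rk_2D\ge\varepsilon^2 .
\]
Both $Z\otimes Z$ and $D$ are polynomial expressions in sparse sequences over $\mathcal O$ of size $d_n^2$ and their Moore--Penrose inverses. By Step~1, the two differences are equal. Thus $\varepsilon^2\le c\eta$ for every $\eta>0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV} M.~Ab\'ert, A.~Thom and B.~Vir\'ag, \emph{Benjamini--Schramm convergence and pointwise convergence of the spectral measure}, preprint, 2013.

\bibitem{Ago13} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013).

\bibitem{ACSY21} O.~Arizmendi, G.~C\'ebron, R.~Speicher and S.~Yin, \emph{Universality of free random variables: atoms for non-commutative rational functions}, arXiv:2107.11507.

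\bibitem{Aus16} T.~Austin, \emph{Additivity properties of sofic entropy and measures on model spaces}, Forum Math. Sigma \textbf{4} (2016).

\bibitem{Coh06} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{CB94} W.~Crawley-Boevey, \emph{Additive functions on locally finitely presented Grothendieck categories}, Comm. Algebra \textbf{22} (1994).

\bibitem{DPS26} M.~Donoso-Echenique, F.~Pogorzelski and M.~Schr\"odl-Baumann, \emph{Random operators, spectral measures, and local empirical convergence in sofic groups}, arXiv:2603.01610.

\bibitem{Ele06} G.~Elek, \emph{The strong approximation conjecture holds for amenable groups}, J. Funct. Anal. \textbf{239} (2006).

\bibitem{Fri15} J.~Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, Mem. Amer. Math. Soc. \textbf{233} (2015).

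\bibitem{HN75} G.~Harder and M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975).

\bibitem{Jai19} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{JL20} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020).

\bibitem{LV09} D.~Lenz and I.~Veseli\'c, \emph{Hamiltonians on discrete structures: jumps of the integrated density of states and uniform convergence}, Math. Z. \textbf{263} (2009).

\bibitem{Li21} H.~Li, \emph{Bivariant and extended Sylvester rank functions}, J. Lond. Math. Soc. \textbf{103} (2021).

\bibitem{Lin93} P.~A.~Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993).

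\bibitem{Luc94} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem{Luc02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{MSY19} T.~Mai, R.~Speicher and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, arXiv:1905.08187.

\bibitem{Sch85} A.~H.~Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. \textbf{92}, Cambridge University Press, 1985.

\bibitem{SS15} C.~Schumacher and F.~Schwarzenberger, \emph{Approximation of the integrated density of states on sofic groups}, Ann. Henri Poincar\'e \textbf{16} (2015).

\bibitem{Tho08} A.~Thom, \emph{Sofic groups and Diophantine approximation}, Comm. Pure Appl. Math. \textbf{61} (2008).

\bibitem{Vep26} G.~Veprev, \emph{Localization of eigenfunctions in amenable unimodular random networks}, arXiv:2606.17187.

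\bibitem{GoG26} \emph{The strong Atiyah conjecture for graphs of groups with arbitrary edge groups}, preprint, arXiv:2612.50377.

\end{thebibliography}
\end{document}
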